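# A short proof of the classification of cuspidal weight modules over affine Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary, self-contained proof of the Dimitrov–Grantcharov classification of cuspidal modules with finite-dimensional weight spaces over all affine Lie algebras, twisted and untwisted. A convexity argument shows that real root vectors act bijectively on a cuspidal module. A computation with two commuting operators then produces an evaluation quotient, from which the module is recovered by the loop construction. We use neither twisted localization nor any earlier classification of infinite-dimensional modules.

## 1. Introduction

### 1.1. The theorem

The ground field $\mathbb F$ is algebraically closed of characteristic zero. Let $\mathfrak g$ be a finite-dimensional simple Lie algebra of rank $l$, with Cartan subalgebra $\mathfrak h$ and Killing form $(\ ,\ )$. Let $\sigma$ be a diagram automorphism of order $r\in\{1,2,3\}$, with eigenspace grading $\mathfrak g=\bigoplus_{\bar n\in\mathbb Z/r}\mathfrak g_{\bar n}$. The loop algebra, the affine algebra and its Cartan subalgebra are
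$$L=\bigoplus_{n\in\mathbb Z}\mathfrak g_{\bar n}\otimes t^n,\qquad \mathfrak G=L\oplus\mathbb FK\oplus\mathbb FD,\qquad \mathfrak H=\mathfrak h^\sigma\oplus\mathbb FK\oplus\mathbb FD .$$
In $\mathfrak G$, the element $K$ is central, $[D,x\otimes t^n]=n\,x\otimes t^n$, and
$$[x\otimes t^m,y\otimes t^n]=[x,y]\otimes t^{m+n}+m\,\delta_{m,-n}(x,y)K.$$

The following definitions apply to both $\mathfrak G$ and $\mathfrak g$. A *finite weight module* is a direct sum of finite-dimensional weight spaces. A subset $P$ of the root system $\Delta$ is *parabolic* if $P\cup -P=\Delta$ and $(P+P)\cap\Delta\subset P$. It defines a parabolic subalgebra, whose Levi component has roots $P\cap -P$ and whose nilradical has roots $P\setminus -P$. A simple module is *parabolically induced* if, for some $P\ne\Delta$, it is a quotient of the module induced from a simple weight module of the Levi component, with the nilradical acting by zero. A simple finite weight module that is not parabolically induced is *cuspidal*.

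For $r=1$, a *datum* consists of distinct $a_0,\dots,a_k\in\mathbb F^\times$ with $k\geq0$, a cuspidal $\mathfrak g$-module $V_0$, and nontrivial finite-dimensional simple $\mathfrak g$-modules $V_1,\dots,V_k$. Its *evaluation module* is the $L$-module $V=V_0\otimes\dots\otimes V_k$ on which $x\otimes t^n$ acts by $\sum_i a_i^nx^{(i)}$. Here $x^{(i)}$ denotes $x$ acting on $V_i$. For $c\in\mathbb F$, its *loop module* is the $\mathfrak G$-module $\widetilde V_c=V\otimes\mathbb F[t^{\pm1}]$, with $K=0$ and
$$(x\otimes t^n)(v\otimes t^m)=\sum_i a_i^nx^{(i)}v\otimes t^{m+n},\qquad D(v\otimes t^m)=(c+m)\,v\otimes t^m .$$

**Theorem** (Dimitrov–Grantcharov [DG]).

(i) *If $\mathfrak G$ has a cuspidal module, then $\mathfrak G$ is of type $A_l^{(1)}$ or $C_l^{(1)}$.*

(ii) *For $r=1$, the cuspidal $\mathfrak G$-modules are, up to isomorphism, exactly the modules $\widetilde V_c$.*

(iii) *We have $\widetilde V_c\cong\widetilde V'_{c'}$ if and only if $c-c'\in\mathbb Z$, $k=k'$, and, after renumbering the indices $1,\dots,k$, there is $a\in\mathbb F^\times$ such that $V_i'\cong V_i$ and $a_i'=aa_i$ for $0\le i\le k$.*

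In [DG] the theorem is stated up to a shift of $D$, and in terms of a simple component of the loop module. Part (ii) includes the fact that the whole loop module is simple. The requirement that the $V_i$ be simple and nontrivial is implicit in [DG], and is needed for (iii).

### 1.2. Previous work

Fernando [Fe] and Mathieu [M] classified the simple finite weight $\mathfrak g$-modules. For $\mathfrak G$, Chari and Pressley [C, CP1, CP2] introduced loop modules and treated the integrable case. Futorny and Tsylke [FT] treated nonzero level. Britten and Lemire [BL] showed that bounded multiplicities force level zero.

The only proof of the Theorem that I know is that of [DG]. It has three stages.

1. A parabolic induction theorem is proved through an analysis of rank two subsystems, with the integrable case taken from [C, CP2].
2. A finiteness theorem for subquotients is used to write every cuspidal module as a twisted localization of an induced module.
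3. The induced modules with bounded multiplicities, and their localizations, are identified. This uses the works above and results of Berman–Billig and Wilson. The proof of the last proposition of this stage is sketched.

Calixto, Futorny and Rocha [CFR] describe the classification as "claimed". Yousofzadeh [Y] has recently carried out the second stage for affine superalgebras with fewer prerequisites, again using twisted localization.

Britten, Lau and Lemire [BLL] and Lau [La] classified the simple modules over $\mathfrak g\otimes\mathbb F[t^{\pm1}]$ with bounded, respectively finite, $\mathfrak h$-multiplicities. These results do not apply to a cuspidal $\mathfrak G$-module, whose $\mathfrak h$-weight spaces are infinite-dimensional.

### 1.3. What is new

The contribution of this paper is the proof. Its main new step is Proposition 3, a direct argument that a cuspidal $\mathfrak G$-module has a simple $L$-quotient with finite-dimensional weight spaces. With the short Propositions 4 and 5, this replaces stages 2 and 3. Stage 1, including the integrable case, is replaced by the convexity argument of Proposition 2. Twisted and untwisted algebras are treated together until a dimension count excludes the twisted ones.

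Everything we need from the papers above is proved here, including the vanishing of the level and Fernando's restriction to types $A$ and $C$.

Several ideas are borrowed. The use of injective roots, their cone and its reflection symmetries comes from [Fe, DMP]. Our handling of integrable modules is in the spirit of [C]. The polynomial dependence on $n$ of conjugation by $e^n$ is an observation of [M]. The outline of Proposition 4 follows [BLL], with shorter arguments. The Heisenberg subalgebra in Lemma 6 is the one used by Joseph [J].

### 1.4. Standard facts

Besides the Poincaré–Birkhoff–Witt theorem (PBW) and finite-dimensional representation theory, we use the following structure theory [K, Chapters 6–8]. Let $Q$ be the root lattice and $E=\mathbb R\otimes Q$.

**(S1)** The imaginary roots of $\mathfrak G$ are the nonzero integer multiples of $\delta$, where $\delta(D)=1$. The real roots form finitely many cosets of $\mathbb Zr\delta$ and include the roots of the simple Lie algebra $\mathfrak g^\sigma$. A real root space is spanned by an ad-locally nilpotent vector $e_\beta$, and $e_{\pm\beta}$ generate a copy of $\mathfrak{sl}_2$. The simple roots are real, form a basis of $Q$, and have a connected Dynkin diagram. The invariant form satisfies $(\mu,\delta)=\mu(K)$, and $(\beta,\beta)\in\mathbb Q_{>0}$ for real $\beta$. The Weyl group fixes $\delta$ and acts on $E/\mathbb R\delta$ through a finite group.

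**(S2)** Put $s=t^r$ and $A=\mathbb F[s^{\pm1}]$. Then $L$ is a Lie algebra over $A$, free of finite rank. If $a_0^r,\dots,a_k^r$ are distinct and nonzero, evaluation at $t=a_0,\dots,a_k$ maps $L$ onto $\mathfrak g^{\oplus(k+1)}$, with kernel $\prod_i(s-a_i^r)L$.

**(S3)** The algebra $L$ is a finite sum of $\mathfrak h^\sigma$-weight spaces $L_\gamma$, and $L_0=\sum_{\gamma\ne0}[L_\gamma,L_{-\gamma}]$. Let $h\in\mathfrak h^\sigma$ be the half-sum of the positive coroots of $\mathfrak g$. Then $(h,h)\neq0$, and $\gamma(h)\ne0$ for every nonzero weight $\gamma$ of $L$.

We write $M^\mu$ for weight spaces of the full Cartan subalgebra, and $M_\nu$ for $\mathfrak h^\sigma$-weight spaces.

## 2. Cuspidality and injectivity

In this section $M$ is a simple finite weight module over $\mathfrak G$ or over $\mathfrak g$. All roots of $\mathfrak g$ count as real. The set $S$ of weights of $M$ lies in one coset $\Lambda$ of $Q$.

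For a real root $\beta$, the vectors killed by a power of $e_\beta$ form a submodule. So $e_\beta$ is either injective or locally nilpotent, and we write $\beta\in\Delta^i$ or $\beta\in\Delta^f$ accordingly. Clearly $S+\Delta^i\subset S$. Let $C\subset E$ be the convex cone generated by $\Delta^i$.

**Lemma 1.**

(a) *If $\beta\in\Delta^f$ and $\mu\in\Lambda$, then $\mu+n\beta\notin S$ for $n\gg0$. Moreover, $C\cap\Delta^f=\emptyset$.*

(b) *If $\pm\beta\in\Delta^f$, the reflection $s_\beta$ preserves $\Delta^i$. For $\mu\in S$, the number $(\mu,\beta)$ is then rational, and $\mu-\beta\in S$ if it is positive.*

(c) *If $\Delta^i$ is nonempty, it spans $E$.*

*Proof.* (a) Let $(e,\beta^\vee,f)$ be the $\mathfrak{sl}_2$-triple of $\beta$, and put $m=\mu(\beta^\vee)$. If the first claim fails, then applying powers of $e$ gives nonzero $v_n\in M^{\mu+n\beta}$ with $ev_n=0$, for arbitrarily large $n$. For large such $n$,
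$$e^nf^nv_n=n!\,(m+n+1)\cdots(m+2n)\,v_n\ne0 .$$
So $f^nv_n\in M^\mu$ is an eigenvector of the Casimir element $(\beta^\vee+1)^2+4fe$, with eigenvalue $(m+2n+1)^2$. This gives infinitely many eigenvalues on $M^\mu$, which is impossible.

If a real root $\beta$ lies in $C$, then a positive integer multiple of $\beta$ is a sum of elements of $\Delta^i$. Since $S+\Delta^i\subset S$, the first claim gives $\beta\notin\Delta^f$.

(b) Here $M$ is a sum of finite-dimensional $\mathfrak{sl}_2$-modules. This gives the claims about $\mu$, and also $s_\beta S=S$. By (a), $\Delta^i$ is the set of real roots $\alpha$ with $S+\alpha\subset S$, so $s_\beta$ preserves it.

(c) Let $E'$ be the span of $\Delta^i$. If a real root $\beta$ is not in $E'$, then $\pm\beta\in\Delta^f$. Hence $s_\beta E'=E'$, which forces $\beta\perp E'$. The Dynkin diagram is connected, so the simple roots either all lie in $E'$ or are all orthogonal to $E'$. The latter is impossible because $E'$ contains a real root. ∎

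**Proposition 2.** *The module $M$ is cuspidal if and only if $\Delta^f=\emptyset$.*

*Proof.* If $P\neq\Delta$ is parabolic, some simple root $\alpha$ is not in $P\cap-P$. Then one of $e_{\pm\alpha}$ lies in the nilradical. So $\Delta^f\ne\emptyset$ for every parabolically induced module.

Conversely, suppose that $\Delta^f\ne\emptyset$. By Lemma 1(a), $C\ne E$ and $S\neq\Lambda$. For $0\ne\varphi\in E^*$, let $\mathfrak n_\varphi$ be the sum of the root spaces with $\varphi>0$. We regard $\varphi$ as a function on $\Lambda$ by choosing an origin. It suffices to find $\varphi\neq0$ and a weight vector $v\ne0$ such that

$(*)$ $\varphi$ takes only finitely many values on the weights of $U(\mathfrak n_\varphi)v$.

Indeed, a weight vector $w\in U(\mathfrak n_\varphi)v$ that maximizes $\varphi$ is killed by $\mathfrak n_\varphi$. Let $\mathfrak l$ be the Levi component for $P=\{\beta:\varphi(\beta)\ge0\}$. By PBW, $U(\mathfrak l)w$ is the sum of the weight spaces of $M$ on which $\varphi$ is maximal. Any nonzero $\mathfrak l$-submodule of it generates $M$, so by PBW again it equals $U(\mathfrak l)w$. Thus $U(\mathfrak l)w$ is simple and $M$ is parabolically induced from it.

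One sufficient condition for $(*)$ is

$(**)$ $\mathfrak n_\varphi$ has a basis of locally nilpotent root vectors, all but finitely many of which kill $v$.

In that case $U(\mathfrak n_\varphi)v$ is finite-dimensional, by PBW with the vectors that kill $v$ ordered last.

Since $C\ne E$, there is $\varphi\ne0$ with $\varphi\le0$ on $C$. For $\mathfrak g$, any such $\varphi$ satisfies $(**)$, and we are done. For $\mathfrak G$ there are three cases.

**Case 1: either the interior of $C$ meets $\mathbb R\delta$, or $\Delta^i=\emptyset$ and $K$ acts nontrivially.**

In the first alternative, $0$ is not interior to $C$. In the second, the level $(\mu,\delta)$ is a nonzero rational number, by Lemma 1(b). The argument below is symmetric in $\pm\delta$, so we may assume that $-\delta$ is interior to $C$, respectively that the level is positive.

Given $\mu\in\Lambda$ and a real root $\beta$, we have for all large $n$
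$$\bigl(S\cap(\mu+\mathbb Z\delta)\bigr)-(\beta+nr\delta)\subset S. \tag{1}$$
In the first alternative, this holds because $-\beta-nr\delta$ lies in $C$, hence in $\Delta^i$. In the second, it follows from Lemma 1(b), because $(\mu+j\delta,\beta+nr\delta)$ is independent of $j$ and is positive for large $n$.

Fix $\xi\in\Lambda\setminus S$. For $\mu\in\Lambda$, write $\mu-\xi$ as a nonempty sum of real roots, and apply (1) once for each summand. For all large $n$, we find that $\mu+nr\delta\in S$ would imply $\xi\in S$. Hence
$$\text{for every }\mu\in\Lambda,\qquad \mu+nr\delta\notin S\quad\text{for }n\gg0. \tag{2}$$

Choose $\varphi\neq0$ with $\varphi\le0$ on $C$ and $\varphi(\delta)>0$. The last condition is automatic in the first alternative, and $C=\{0\}$ in the second. The real root vectors in $\mathfrak n_\varphi$ are locally nilpotent because their roots are outside $C$. The imaginary ones are locally nilpotent by (2). Since $\Delta$ is finite modulo $\mathbb Zr\delta$, (2) also shows that all but finitely many root spaces of $\mathfrak n_\varphi$ kill a given weight vector. So $(**)$ holds.

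**Case 2: $\Delta^i\neq\emptyset$ and the interior of $C$ misses $\mathbb R\delta$.**

The interior is nonempty by Lemma 1(c). Separating it from the line $\mathbb R\delta$ gives $\varphi\ne0$ with $\varphi(\delta)=0$ and $\varphi\le0$ on $C$. By Lemma 1(c), $\varphi$ is negative somewhere on $\Delta^i$.

The reflections $s_\beta$ with $\pm\beta\in\Delta^f$ generate a group that preserves $C$. The orbit of $\varphi$ under this group is finite by (S1). Replace $\varphi$ by the sum of its orbit. It keeps all the properties above, and now $\varphi(\beta)=0$ whenever $\pm\beta\in\Delta^f$. Therefore every root $\beta$ with $\varphi(\beta)>0$ is real and satisfies
$$\beta\in\Delta^f,\qquad-\beta\in\Delta^i .$$

Let $\beta_1,\dots,\beta_p$ represent these roots modulo $\mathbb Zr\delta$, and take $0\neq v\in M^\mu$. Every weight of $U(\mathfrak n_\varphi)v$ has the form $\mu+\sum_i n_i\beta_i+mr\delta$ with integers $n_i\ge0$ and $m$. If $n_j\ge1$, subtract $\beta_j+mr\delta$ and all the terms $n_i\beta_i$ with $i\ne j$. These subtractions preserve $S$, so $\mu+(n_j-1)\beta_j\in S$. By Lemma 1(a), each $n_j$ is bounded. So $(*)$ holds.

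**Case 3: $\Delta^i=\emptyset$ and $K$ acts by zero.**

Let $M'$ be the sum of the $D$-eigenspaces for $r$ consecutive values in $\Lambda(D)$. It is a finite weight $\mathfrak g^\sigma$-module. By PBW it is locally finite, hence a direct sum of finite-dimensional simple modules. Each of these has a weight that is zero or minuscule, and there are only finitely many such weights. So $\dim M'<\infty$.

Suppose that $\mu\in S$ is nonzero on $\mathfrak h^\sigma$, and choose a root $\alpha$ of $\mathfrak g^\sigma$ with $(\mu,\alpha)>0$. Since $(\mu,\delta)=0$, Lemma 1(b) gives $\mu-\alpha+\mathbb Zr\delta\subset S$. So $\mu-\alpha$ restricts to a weight of $M'$. It follows that $S$ is finite modulo $\mathbb Z\delta$, and any $\varphi\ne0$ with $\varphi(\delta)=0$ satisfies $(*)$. ∎

We will often use the following remark. If all real root vectors act injectively on a finite weight module, then they act bijectively, and the multiplicities are constant on each $Q$-coset. This is because $e_{\pm\beta}$ embed the weight spaces for $\mu$ and $\mu+\beta$ into each other.

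## 3. The key step: forgetting the grading

**Proposition 3.** *Let $M$ be a cuspidal $\mathfrak G$-module. Then $K$ acts by zero, and the $L$-module $M$ has a simple quotient $V$ with the following properties.*

(a) *$(fL)V=0$ for some nonzero $f\in A$.*

(b) *All real root vectors act bijectively on $V$, and the $\mathfrak h^\sigma$-weight spaces of $V$ all have the same finite dimension.*

*Proof.* By Proposition 2, the real root vectors act bijectively on $M$. All the spaces $M^\mu$ with $\mu\in\Lambda$ have the same dimension $d>0$. Put
$$h_n=h\otimes s^n,\qquad \Omega=h_{-1}h_1,\qquad X(\mu)=\bigoplus_{n\in\mathbb Z}M^{\mu+nr\delta}.$$
Fix a root $\alpha$ of $\mathfrak g^\sigma$ and put $e_n=e_\alpha\otimes s^n$. The $e_n$ are commuting invertible operators on $M$.

**Step 1: $K=0$, and $\Omega$ satisfies a nonzero polynomial on each $M_\nu$.**

The commutator $[h_n,h_{-n}]$ acts by $n\kappa$, where $\kappa$ is the scalar by which $r(h,h)K$ acts. The maps $h_1$ and $h_{-1}$ go back and forth between $M^\mu$ and $M^{\mu+r\delta}$, which have equal dimension. Hence $\Omega$ on $M^\mu$ has the same characteristic polynomial as $h_1h_{-1}=\Omega+\kappa$ on $M^{\mu+r\delta}$.

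If $\kappa\neq0$, it follows that each generalized eigenspace of $\Omega$ in $X(\mu)$ is finite-dimensional. Such a space is stable under $h_{\pm2}$, so $[h_2,h_{-2}]=2\kappa$ has trace zero on it. This is a contradiction.

Thus $K$ acts by zero, and the characteristic polynomial of $\Omega$ on $M^{\mu+nr\delta}$ does not depend on $n$. Each nonzero $M_\nu$ is a sum of $r$ spaces $X(\mu)$, so the claim follows from the Cayley–Hamilton theorem.

**Step 2: there are $0\ne\psi\in M^*$ and $b\in\mathbb F$ with $\psi\circ h_1=\psi$ and $\psi\circ h_{-1}=b\psi$.**

From $[h_{\pm1},e_0]=\alpha(h)e_{\pm1}$ we get
$$e_0^{-n}\,\Omega\, e_0^n=\bigl(h_{-1}+n\alpha(h)e_0^{-1}e_{-1}\bigr)\bigl(h_1+n\alpha(h)e_0^{-1}e_1\bigr).$$
The coefficient of $n^2$ is invertible, so the determinant of this operator on $M^\mu$ is a nonzero polynomial in $n$. After replacing $\mu$ by a suitable $\mu+n\alpha$, we may therefore assume that $\Omega$ is invertible on $M^\mu$.

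By Step 1, $\Omega$ is then invertible on all of $X=X(\mu)$. So $h_1$ maps each $M^{\mu+nr\delta}$ isomorphically onto the next, and $X/(h_1-1)X$ has dimension $d$. Since $h_{-1}$ commutes with $h_1$, it acts on this quotient and has an eigenvector $\psi$ in the dual space. Regard $\psi$ as a functional on $X$, and extend it by zero on the other weight spaces of $M$.

**Step 3: construction of $V$.**

Let $\gamma\ne0$ and $x\in L_\gamma$. Since $[h_{\pm1},x]=\gamma(h)s^{\pm1}x$, Step 2 gives
$$\psi\circ x\circ h_1=\psi\circ\bigl((1-\gamma(h)s)\,x\bigr),\qquad \psi\circ x\circ h_{-1}=\psi\circ\bigl((b-\gamma(h)s^{-1})\,x\bigr).$$
The products on the right use the $A$-module structure of $L_\gamma$. By iteration, for every polynomial $p$,
$$\psi\circ x\circ p(\Omega)=\psi\circ\bigl(p(q_\gamma)\,x\bigr),\qquad\text{where } q_\gamma=(1-\gamma(h)s)(b-\gamma(h)s^{-1}). \tag{3}$$

Let $\nu=\mu|_{\mathfrak h^\sigma}$. The functional $\psi\circ x$ vanishes on every $\mathfrak h^\sigma$-weight space other than $M_{\nu-\gamma}$. By Step 1, we can choose $p\neq0$ so that $p(\Omega)$ kills the finitely many spaces $M_{\nu-\gamma}$. The left side of (3) is then zero.

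The Laurent polynomial $q_\gamma$ is not constant, because its coefficient of $s^{-1}$ is $-\gamma(h)$. Hence $g=\prod_{\gamma\ne0}p(q_\gamma)$ is a nonzero element of $A$. By (3), $\psi$ vanishes on $(gL_\gamma)M$ for all $\gamma\ne0$. Put $f=g^2$. Then $fL_0=\sum_{\gamma\neq0}[gL_\gamma,gL_{-\gamma}]$ by (S3), so $\psi$ vanishes on $(fL)M$.

Thus $(fL)M$ is a proper $L$-submodule of $M$. It is nonzero, because for a weight vector $v\neq0$ the vectors $e_nv$ are linearly independent. Such a vector $v$ generates $M$ over $L$, since $U(L)v$ is $D$-stable. So $(fL)M$ lies in a maximal proper $L$-submodule $R\neq0$. The simple quotient $V=M/R$ satisfies (a).

**Step 4: proof of (b).**

For a real root $\beta$, the operator $e_\beta e_{-\beta}$ is injective and locally finite on $M$. It therefore maps the invariant subspace $R$ onto itself. Hence $e_\beta R=R$, and $e_\beta$ is bijective on $V$. In particular, $z=e_0^{-1}e_1$ and its inverse preserve $R$.

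Grade $M$ by $\mathbb Z$ using the eigenvalues of $D$. The operator $z$ has degree $r$. Each nonzero $M_\nu$ is thus a free $\mathbb F[z^{\pm1}]$-module with a homogeneous basis $m_1,\dots,m_{rd}$.

The top-degree components of the nonzero elements of $R$ span a nonzero $\mathfrak G$-submodule of $M$, which must be $M$. So each $m_i$ is the top-degree component of some $u_i\in R$. Since $R$ is $\mathfrak h^\sigma$-stable, we may take $u_i\in R_\nu$. The $u_i$ are linearly independent over $\mathbb F[z^{\pm1}]$, because the top-degree part of a nontrivial relation would be a nontrivial relation among the $m_i$.

So $R_\nu$ has full rank in $M_\nu$, and $V_\nu=M_\nu/R_\nu$ is finite-dimensional. These dimensions are all equal because the real root vectors act bijectively. ∎

## 4. Identifying the quotient

**Proposition 4.** *In the situation of Proposition 3, we have $r=1$, and $V$ is the evaluation module of a datum.*

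*Proof.* Let $J=\{p\in A:(pL)V=0\}$. This is a nonzero proper ideal of $A$.

**The ideal $J$ is radical.** Suppose that $p^2\in J$. Then the operators from $pL$ generate a commutative unital subalgebra $B\subset\operatorname{End}V$, on which $L$ acts by derivations. In characteristic zero, every derivation $\partial$ preserves the nilradical $\operatorname{Nil}B$: if $u^n=0$, then $0=\partial^n(u^n)\equiv n!\,(\partial u)^n \pmod{uB}$.

Put $y=h\otimes p$. Since $[y,[y,L]]\subset p^2L$ acts by zero, the generalized eigenspaces of $y$ in $V$ are submodules. Also, $y$ preserves the spaces $V_\nu$, which have a common finite dimension. By simplicity, $y-c\in\operatorname{Nil}B$ for some scalar $c$.

Hence $\operatorname{Nil}B$ contains the operators from $[y,L_\gamma]=pL_\gamma$ for $\gamma\ne0$. It then also contains those from $pL_0=\sum_{\gamma\neq0}[L_\gamma,pL_{-\gamma}]$. Since $\dim L/JL<\infty$, the ideal $pL$ acts through a finite-dimensional space of commuting nilpotent operators. Their common kernel is a nonzero submodule, so it is $V$. Thus $p\in J$.

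**Tensor decomposition.** It follows that $J$ is generated by $\prod_{i=0}^k(s-a_i^r)$, with the $a_i^r$ distinct and nonzero. By (S2), $V$ is a simple module over $\mathfrak g^{\oplus(k+1)}$. The algebra $\mathfrak h^{\oplus(k+1)}$ preserves each $V_\nu$, so it has a common eigenvector. By simplicity it acts diagonally, and each of its weight spaces lies in some $V_\nu$. Therefore
$$V=V_0\otimes\dots\otimes V_k$$
for simple finite weight $\mathfrak g$-modules $V_i$.

We recall the proof of this standard implication. Consider the first copy of $\mathfrak g$, and let $U^0$ be the centralizer of $\mathfrak h$ in $U(\mathfrak g)$. Choose a simple $U^0$-submodule $Y$ of an $\mathfrak h^{\oplus(k+1)}$-weight space, and put $V_0=U(\mathfrak g)Y$. A proper submodule of $V_0$ does not have the $\mathfrak h$-weight of $Y$. Neither does the $\mathfrak g^{\oplus(k+1)}$-submodule that it generates, so it is zero. Thus $V_0$ is simple, and $V$ is a sum of copies of it. Having finite-dimensional weight spaces, $V_0$ has only scalar endomorphisms. So $V=V_0\otimes\operatorname{Hom}_{\mathfrak g}(V_0,V)$, and we continue by induction.

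**A dimension count.** Let $j$ be the number of infinite-dimensional factors. Since $V$ is infinite-dimensional, $j\ge1$. By PBW, each such factor has an injective root. By Lemma 1(c), it has $l$ linearly independent injective roots.

Start from one $\mathfrak h^{\oplus(k+1)}$-weight of $V$, and add each of these $jl$ roots, in its own factor, between $0$ and $n-1$ times. This gives $n^{jl}$ distinct weights. Their restrictions to the diagonal copy of $\mathfrak h^\sigma$ lie in a box of side $O(n)$ in a translated lattice of rank $\dim\mathfrak h^\sigma$. The dimensions of the $V_\nu$ are bounded, so
$$jl\le\dim\mathfrak h^\sigma\le l .$$
Hence $j=1$ and $\mathfrak h^\sigma=\mathfrak h$, that is, $r=1$.

Number the infinite-dimensional factor as $V_0$, and omit any trivial factors. A root vector of $\mathfrak g$ that is locally nilpotent on $V_0$ would be locally nilpotent on $V$, contrary to Proposition 3(b). So $V_0$ is cuspidal by Proposition 2. ∎

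## 5. The loop modules are cuspidal

**Proposition 5.** *For every datum and every $c$, the module $\widetilde V_c$ is simple and cuspidal.*

*Proof.* The weight spaces are finite-dimensional because $V_1,\dots,V_k$ are finite-dimensional. Each $V_i$ is simple and has only scalar endomorphisms. So $V$ is simple over $\mathfrak g^{\oplus(k+1)}$, and hence over $L$ by (S2).

Let $e$ be a root vector of $\mathfrak g$. Then $e_n=e\otimes t^n$ acts on $V$ by
$$e_n=a_0^n\,e^{(0)}u_n,\qquad\text{where}\quad u_n=1+\sum_{i\ge1}(a_i/a_0)^n x_i,\quad x_i=e^{(i)}\bigl(e^{(0)}\bigr)^{-1}.$$
The $x_i$ are commuting nilpotent operators, so the $u_n$ are commuting unipotent operators. In particular, all real root vectors act bijectively on $\widetilde V_c$. By Proposition 2, it remains only to prove simplicity.

Let $W=\bigoplus_m W_m\otimes t^m$ be a nonzero submodule. The real root vectors act injectively on $W$, hence bijectively. So the operator
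$$T_n=u_nu_0^{-1}=a_0^{-n}e_ne_0^{-1}$$
maps $W_m$ onto $W_{m+n}$. The unipotent operator $T_nT_1^{-n}$ therefore preserves $W_0$, and so does its logarithm
$$\log u_n-\log u_0-n\log T_1 .$$

The logarithmic series terminate, uniformly in $n$. Expanding them gives $\log u_n-\log u_0=\sum_b b^nY_b$, where $b$ runs over a finite subset of $\mathbb F^\times$ and the operators $Y_b$ do not depend on $n$. The functions $n\mapsto b^n$ and $n\mapsto n$ are linearly independent on $\mathbb Z$. Hence $\log T_1$ preserves $W_0$, and so do $T_1^{\pm1}$.

Thus $W_n=T_1^nW_0=W_0$ for all $n$. It follows that $W_0$ is a nonzero $L$-submodule of $V$. So $W_0=V$ and $W=\widetilde V_c$. ∎

## 6. Types $A$ and $C$

**Lemma 6** (Fernando [Fe]). *If $\mathfrak g$ has a cuspidal module $N$, then $\mathfrak g$ is of type $A$ or $C$.*

*Proof.* Let $\theta$ be the highest root. It is the only root $\beta$ with $\beta(\theta^\vee)\ge2$. The roots with $\beta(\theta^\vee)=1$ fall into pairs $\{\beta_i,\theta-\beta_i\}$, $1\le i\le m$. After rescaling, the only nonzero brackets among their root vectors and $e_\theta$ are $[e_{\theta-\beta_i},e_{\beta_i}]=e_\theta$.

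All these root vectors are invertible on $N$ by Proposition 2. The operators $w_i=e_\theta^{-1}e_{\beta_i}e_{\theta-\beta_i}$ preserve weight spaces, commute with $e_\theta$, and satisfy $[w_i,e_{\beta_j}]=\delta_{ij}e_{\beta_j}$.

Suppose that $n_0\theta+\sum_i n_i\beta_i=0$ with integer coefficients. Then $T=e_\theta^{n_0}\prod_i e_{\beta_i}^{n_i}$ is an automorphism of each weight space, and $T^{-1}w_iT=w_i+n_i$. Taking traces gives $n_i=0$ for $i\geq1$, and hence $n_0=0$. So $\theta,\beta_1,\dots,\beta_m$ are linearly independent, and $m\le l-1$.

The number $m$ is the dual Coxeter number minus $2$:

| type | $A_l$ | $B_l$ | $C_l$ | $D_l$ | $E_6$ | $E_7$ | $E_8$ | $F_4$ | $G_2$ |
|---|---|---|---|---|---|---|---|---|---|
| $m$ | $l-1$ | $2l-3$ | $l-1$ | $2l-4$ | $10$ | $16$ | $28$ | $7$ | $2$ |

Only $A_l$ and $C_l$, including $B_2=C_2$ and $D_3=A_3$, satisfy the inequality. ∎

## 7. Proof of the Theorem

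**Parts (i) and (ii).** Let $M$ be cuspidal. By Propositions 3 and 4, we have $K=0$ and $r=1$, and there is a surjective $L$-homomorphism $\pi:M\to V$ onto the evaluation module of a datum. Lemma 6, applied to $V_0$, gives (i).

Let $c$ be an eigenvalue of $D$ on $M$. Define a map $M\to\widetilde V_c$ by
$$v\longmapsto\pi(v)\otimes t^n\qquad\text{when } Dv=(c+n)v.$$
This is a nonzero $\mathfrak G$-homomorphism. Its target is simple by Proposition 5, so it is an isomorphism. Conversely, every $\widetilde V_c$ is cuspidal by Proposition 5. This proves (ii).

**Part (iii).** The conditions are sufficient. Multiplication by a power of $t$ changes $c$ by an integer, and the map $v\otimes t^n\mapsto a^nv\otimes t^n$ replaces the points $a_i$ by $aa_i$.

Conversely, let $\Phi:\widetilde V_c\to\widetilde V'_{c'}$ be an isomorphism. Comparing eigenvalues of $D$ gives $c-c'\in\mathbb Z$. On both modules, multiplication by $t$ commutes with $L$ and has degree one. So $t^{-1}\Phi^{-1}t\Phi$ is an automorphism of the simple finite weight module $\widetilde V_c$. It is therefore a nonzero scalar, say $a^{-1}$. Hence $\Phi$ induces an isomorphism of $L$-modules
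$$\widetilde V_c/(t-a)\widetilde V_c\ \cong\ \widetilde V'_{c'}/(t-1)\widetilde V'_{c'} .$$

The left side is $\bigotimes_i V_i$ evaluated at the points $aa_i$. The right side is $\bigotimes_i V_i'$ evaluated at the points $a_i'$. All factors are nontrivial, so the annihilators of these modules in $L$ are $\prod_i(t-aa_i)L$ and $\prod_i(t-a_i')L$. Thus $k=k'$ and $\{aa_i\}=\{a_i'\}$.

Both actions now factor through the same quotient $\mathfrak g^{\oplus(k+1)}$ of $L$. Restricting to each summand shows that the factors at corresponding points are isomorphic. Finally, $V_0$ corresponds to $V_0'$, since these are the only infinite-dimensional factors. ∎
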